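\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\gE}{g_{\mathbb{E}}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Y}{\mathbf{Y}}

\begin{document}

\title[On Yamabe constants of products with a large factor]
{On Yamabe constants of products with a large factor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^m,g)$ and $(N^n,h)$ be closed, with $g$ of positive scalar curvature. Akutagawa, Florit and Petean proved that the Yamabe constant of $g+rh$ tends to that of $M\times\re^n$ as $r\to\infty$, and that for $n\geq2$ the limit lies strictly below the Yamabe constant of $S^{m+n}$. We give a short proof. For the strict inequality in dimensions $4$ and $5$, we replace the positive mass argument on the noncompact product by explicit test functions built from $M$ alone.
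\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian manifold $(X^k,\gamma)$, $k\geq3$, with scalar curvature $\s_\gamma$, put $a=\frac{4(k-1)}{k-2}$, $p=\frac{2k}{k-2}$ and
$$E_\gamma(f)=\int_X\big(a|\nabla f|^2+\s_\gamma f^2\big)\,d\mu_\gamma,
\qquad Q_\gamma(f)=\frac{E_\gamma(f)}{\|f\|_p^2}.$$
The Yamabe constant $Y(X,[\gamma])$ is the infimum of $Q_\gamma$ over nonzero $f\in C_c^\infty(X)$. We write $\Y_k$ for its value on the round $k$-sphere. On a product $M\times N$, the infimum over functions of the second factor alone is denoted by $Y_N$. The Euclidean metric is $\gE$.

The main result of Akutagawa, Florit and Petean consists of the following two statements \cite[Theorems 1.1 and 1.3]{AFP}. In both, $(M^m,g)$ is closed, $m\geq2$, and $\s_g$ is positive but need not be constant.

\begin{Theorem}\label{limit}
For every closed Riemannian manifold $(N^n,h)$,
\begin{align*}
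\lim_{r\to\infty}Y(M\times N,[g+rh])&=Y(M\times\re^n,[g+\gE])>0,\\
\lim_{r\to\infty}Y_N(M\times N,g+rh)&=Y_{\re^n}(M\times\re^n,g+\gE)>0.
\end{align*}
\end{Theorem}

\begin{Theorem}\label{strict}
If $n\geq2$, then $Y(M\times\re^n,[g+\gE])<\Y_{m+n}$.
\end{Theorem}

Theorem~\ref{limit} follows by localization, and Theorem~\ref{strict} for $m+n\geq6$ follows from Aubin's local computation \cite{Aubin}. For these two steps we keep the strategy of \cite{AFP}, shortening the first with the IMS localization formula \cite[\S3.1]{CFKS}.

The difficulty lies in Theorem~\ref{strict} for $m+n=4,5$. The proof in \cite{AFP} constructs a Green's function on $M\times\re^n$ and, following \cite{AB}, obtains its mass as a limit along a tower of compact quotients. It then uses the positive mass theorem in dimensions $4$ and $5$, excludes zero mass by a reduction to the Ricci-flat case and harmonic coordinates, and ends with Schoen's gluing construction. Ammann and Gro{\ss}e \cite{AG} gave a spinorial argument on the product, based on decay estimates for two Green's functions. It requires $M$ to be spin and $\s_g$ to be constant or suitably pinched. For even $n$ and $m\geq3$, another route is offered by Case's comparison theorems \cite[Theorems 7.1 and 8.3]{Case}; it starts from the full solution of the Yamabe problem on $M$.

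We treat the three low-dimensional cases with the test functions
$$f_u(x,z)=\big(u(x)+|z|^2\big)^{-\frac{m+n-2}{2}},\qquad (x,z)\in M\times\re^n.$$
None of them can be a minimizer, so it is enough to achieve the weak inequality $Q(f_u)\leq\Y_{m+n}$. No rigidity statement is needed. If $m=2$, a constant $u$ works, by the Gauss--Bonnet theorem. If $(m,n)=(3,2)$, we try the multiples of $\tau+G^{-2}$, where $G$ is the conformal Green's function of $M$. An integration in $\tau$ shows that one of them works. This uses one lower bound for $G$, the nonnegativity of its constant term, which we prove by the maximum principle. We quote neither a positive mass theorem nor the solution of the Yamabe problem.

The functions $f_u$ are due to Bakry in the flat case (see \cite{BGL}), and their energy on a curved $M$ was computed by Case \cite[\S8]{Case}. The lower bound for $G$ is known. Our proof of it is a variant of Ammann and Humbert's version \cite{AH} of Witten's argument \cite{Witten}, using the norm of the spinor as in \cite{Hijazi,HH}. Varying an additive parameter in a test function appears in \cite{Ledoux}, and integrating over it is reminiscent of \cite{AL}. What we add is the treatment of the low dimensions by these test functions, and in particular the averaging argument of Lemma~\ref{three}.

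Section 2 turns the functions $f_u$ into a criterion on $M$. Section 3 reviews the Green's function, and Section 4 proves both theorems.

\section{Preliminaries}

From now on $k=m+n$, $\bar g=g+\gE$ and $\Delta=\operatorname{div}\nabla$. The constants $a$ and $p$ are those of dimension $k$. We recall the sharp Sobolev inequality of Aubin and Talenti (see \cite[\S3]{LP}): among nonzero $f\in L^p(\re^k)$ with $\nabla f\in L^2$, the minimum of $Q_{\gE}$ is $\Y_k$, and it is attained by
$$U_\varepsilon(y)=\varepsilon^{\frac{k-2}{2}}\big(\varepsilon^2+|y|^2\big)^{-\frac{k-2}{2}},\qquad\varepsilon>0.$$

\begin{Definition}
Let $\ell=m+\frac n2$. For a positive Lipschitz function $u$ on $M$, set
$$A(u)=\int_M\Big(|\nabla u|^2+\frac{\s_g\,u^2}{(\ell-1)(\ell-2)}\Big)u^{-\ell}\,d\mu_g,$$
$$B(u)=\int_Mu^{1-\ell}\,d\mu_g,\qquad V(u)=\int_Mu^{-\ell}\,d\mu_g,\qquad
J(u)=\frac{A(u)^mB(u)^n}{V(u)^{k-2}}.$$
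Let $A_0,B_0,V_0,J_0$ be the same quantities for $u=1+|x|^2$ on flat $\re^m$. There $|\nabla u|^2=4(u-1)$, so $A_0=4(B_0-V_0)$.
\end{Definition}

\begin{Proposition}\label{criterion}
Suppose that $J(u)\leq J_0$ for some positive Lipschitz function $u$ on $M$ which is smooth away from a point. Then $Y(M\times\re^n,[\bar g])<\Y_k$.
\end{Proposition}

\begin{proof}
For $j>n/2$ we have
$$\int_{\re^n}(u+|z|^2)^{-j}\,dz=I_j\,u^{\frac n2-j},\qquad
I_j=\pi^{n/2}\,\frac{\Gamma(j-\frac n2)}{\Gamma(j)}.$$
Since $k-\frac n2=\ell>2$,
$$I_{k-1}-I_k=\frac{n}{2(\ell-1)}I_k,\qquad I_{k-2}=\frac{(k-1)(k-2)}{(\ell-1)(\ell-2)}I_k.$$
Also $a|\nabla f_u|^2=(k-1)(k-2)(|\nabla u|^2+4|z|^2)(u+|z|^2)^{-k}$. Integration in $z$ therefore gives
$$E_{\bar g}(f_u)=(k-1)(k-2)I_k\Big(A(u)+\frac{2n}{\ell-1}B(u)\Big),
\qquad\|f_u\|_p^p=I_kV(u).$$
Replace $u$ by $tu$ with $t>0$. Up to a factor depending only on $m$ and $n$, the quotient $Q_{\bar g}(f_{tu})$ equals
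$$\Big(t^{n/k}A(u)+\frac{2n}{\ell-1}\,t^{-m/k}B(u)\Big)V(u)^{-\frac{k-2}{k}}.$$
Hence $\min_tQ_{\bar g}(f_{tu})=c_{m,n}J(u)^{1/k}$ for some $c_{m,n}>0$. The same computation applies to $1+|x|^2$ on $\re^m$. There $t=1$ gives the minimizer $U_1$, so $c_{m,n}J_0^{1/k}=\Y_k$. By hypothesis, then, some $f=f_{tu}$ satisfies $Q_{\bar g}(f)\leq\Y_k$.

The function $f$ lies in $W^{1,2}\cap L^p$, where $C_c^\infty$ is dense. If the conclusion failed, $f$ would minimize $Q_{\bar g}$. Wherever $f$ is smooth, it would then satisfy
$$\s_g=a\,\frac{\Delta f}{f}+\lambda f^{p-2}$$
for a constant $\lambda$. Fix $x$ and let $|z|\to\infty$. The right side is $O(|z|^{-2})$, which contradicts $\s_g(x)>0$.
\end{proof}

\section{Reviewing the Green's function}

In this section $M$ is connected and $m=3$. Fix $q\in M$, let $\rho$ be the distance to $q$, and let $\eta$ be a cutoff function supported in a normal ball and equal to $1$ near $q$. The Green's function $G$ is smooth and positive on $M\setminus\{q\}$, where it satisfies
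\begin{equation}\label{green}
\Delta G=\tfrac18\s_gG,\qquad G=\rho^{-1}+O(1),\qquad\nabla G=\nabla\rho^{-1}+O(\rho^{-1}).
\end{equation}
This is standard (cf.\ \cite[\S6]{LP}). Indeed, away from $q$ the invertible operator $-\Delta+\s_g/8$ maps $\eta/\rho$ to a function of size $O(\rho^{-1})$, hence in $L^2$. One removes this error by a correction in $W^{2,2}\subset L^\infty$. Interior estimates give the gradient bound, and the maximum principle gives positivity.

We use two textbook facts about spinors \cite{LM}. Every oriented $3$-manifold is spin, and the Dirac operator $D=\sum e_i\cdot\nabla_{e_i}$ is elliptic and self-adjoint with $D^2=\nabla^*\nabla+\s_g/4$.

\begin{Lemma}\label{lower}
There is a constant $C$ such that $G\geq\rho^{-1}-C\rho^{1/2}$ near $q$.
\end{Lemma}

\begin{proof}
Let $\widetilde M$ be $M$ if $M$ is orientable, and its orientation cover otherwise. Lift $g$ and $G$, and center $\rho$ and $\eta$ at one point $\tilde q$ over $q$. Since $\s_g>0$, the operator $D:W^{1,2}\to L^2$ on $\widetilde M$ is invertible.

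Use normal coordinates $x$ at $\tilde q$ and a radially parallel frame. Then $D$ differs from the Euclidean Dirac operator by $O(\rho^2)\partial+O(\rho)$. For a constant unit spinor $\sigma$, the Euclidean operator annihilates $|x|^{-3}x\cdot\sigma$ on $x\neq0$. Thus $\psi_0=\eta|x|^{-3}x\cdot\sigma$ satisfies $D\psi_0=O(\rho^{-1})$ away from $\tilde q$. This error is in $L^2$, so there is $\theta\in W^{1,2}\subset L^6$ such that $\psi=\psi_0+\theta$ is smooth and $D\psi=0$ away from $\tilde q$. The interior elliptic estimate, rescaled to the ball $\Omega$ of radius $|x|/2$ about $x$, gives
$$|\theta(x)|\leq C\Big(|x|^{-1/2}\|\theta\|_6+|x|\sup_\Omega|D\theta|\Big)=O(|x|^{-1/2}).$$
Consequently $H:=|\psi|^{1/2}=\rho^{-1}+O(\rho^{1/2})$, and it suffices to show that $H\leq G$.

At a point where $\psi\neq0$, choose an orthonormal frame with $\nabla|\psi|$ parallel to $e_1$. From $D\psi=0$ we get
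$$|\nabla_{e_1}\psi|^2\leq2\big(|\nabla_{e_2}\psi|^2+|\nabla_{e_3}\psi|^2\big).$$
This yields the refined Kato inequality $|\nabla\psi|^2\geq\frac32|\nabla|\psi||^2=6H^2|\nabla H|^2$. On the other hand,
$$2H^3\Delta H+6H^2|\nabla H|^2=\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\tfrac14\s_gH^4.$$
So $\Delta H\geq\frac18\s_gH$ wherever $H>0$.

For $\varepsilon>0$, the function $w=H-(1+\varepsilon)G$ tends to $-\infty$ at the points over $q$. If $w$ were positive somewhere, it would have a positive maximum. At that point $H>0$ and $0\geq\Delta w\geq\frac18\s_gw>0$, which is absurd. Hence $w\leq0$, and we let $\varepsilon\to0$.
\end{proof}

\section{Proofs of Theorem~\ref{limit} and Theorem~\ref{strict}}

\begin{proof}[Proof of Theorem~\ref{limit}]
Write $g_r=g+rh$ and $Y_\infty=Y(M\times\re^n,[\bar g])$. Whenever $\sum\eta_i^2=1$, the triangle inequality in $L^{p/2}$ gives
\begin{equation}\label{split}
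\|f\|_p^2\leq\sum_i\|\eta_if\|_p^2.
\end{equation}
First take the $\eta_i$ to be the indicator functions of the unit cubes tiling $\re^n$. The Sobolev inequality on $M\times[0,1]^n$ and $\min\s_g>0$ then give $\|f\|_p^2\leq CE_{\bar g}(f)$. Thus $Y_{\re^n}(M\times\re^n,\bar g)\geq Y_\infty>0$.

Now fix $\lambda>1$. Cover $N$ by finitely many normal coordinate balls $\Omega_i$ on which $\lambda^{-1}\gE\leq h\leq\lambda\gE$. After the coordinates are multiplied by $\sqrt r$, the same bounds hold for $rh$. For large $r$, moreover, $\s_{g_r}=\s_g+\s_h/r$ lies between $\lambda^{-1}\s_g$ and $\lambda\s_g$. In these coordinates we therefore have
\begin{equation}\label{compare}
\lambda^{-n-1}Q_{\bar g}(f)\leq Q_{g_r}(f)\leq\lambda^{n+1}Q_{\bar g}(f),
\qquad 0\neq f\in C_c^\infty(M\times\Omega_i).
\end{equation}
The rescaled coordinate balls exhaust $\re^n$, so
$$\limsup_{r\to\infty}Y(M\times N,[g_r])\leq\lambda^{n+1}Y_\infty.$$
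For the opposite bound, fix $\eta_i\in C_c^\infty(\Omega_i)$ with $\sum\eta_i^2=1$, so that $\sum\eta_i\nabla\eta_i=0$. By \eqref{split} and \eqref{compare}, every $f\in C^\infty(M\times N)$ satisfies
\begin{align*}
\lambda^{-n-1}Y_\infty\|f\|_p^2\leq\sum_iE_{g_r}(\eta_if)
&=E_{g_r}(f)+\frac ar\int f^2\sum_i|\nabla\eta_i|_h^2\,d\mu_{g_r}\\
&\leq\Big(1+\frac Cr\Big)E_{g_r}(f)
\end{align*}
for large $r$, with $C$ independent of $f$ and $r$. Letting $r\to\infty$ and then $\lambda\to1$ proves the first limit. The coordinate changes and the $\eta_i$ involve only the second factor, so the same argument proves the second limit.
\end{proof}

Theorem~\ref{strict} follows from the next three lemmas. Throughout, $n\geq2$. By passing to a component, we may assume that $M$ is connected. The first lemma is Aubin's argument in the form given in \cite{LP}; we include it to make clear that it is local.

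\begin{Lemma}\label{high}
Theorem~\ref{strict} holds if $m+n\geq6$.
\end{Lemma}

\begin{proof}
Fix a point of $M\times\re^n$. Choose orthonormal $e_1,e_2$ tangent to $M$ with sectional curvature $K_{12}>0$, and orthonormal $e_3,e_4$ tangent to $\re^n$. If the Weyl tensor $W$ vanished at this point, we would have $K_{ij}=P_{ii}+P_{jj}$ with $P$ the Schouten tensor. Then $K_{12}=K_{13}+K_{24}-K_{34}=0$. So $W\neq0$.

By \cite[Theorem 5.1]{LP}, there is a conformal metric $\gamma$ whose normal coordinates $y$ at the point satisfy
$$\det\gamma=1+O(|y|^k),\qquad\s_\gamma=O(|y|^2),\qquad\Delta\s_\gamma(0)=-\tfrac16|W_\gamma(0)|^2<0.$$
For small $t$, the mean of $\s_\gamma\sqrt{\det\gamma}$ over $|y|=t$ is thus at most $-ct^2$, with $c>0$. Let $\eta$ be a radial cutoff function supported in that range and equal to $1$ for $|y|\leq t_0$. The integrals of $|\nabla(\eta U_\varepsilon)|^2$ and $(\eta U_\varepsilon)^p$ differ by $O(\varepsilon^{k-2})$ from the corresponding Euclidean integrals for $U_\varepsilon$. Hence, for some $c'>0$,
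$$Q_\gamma(\eta U_\varepsilon)\leq\Y_k+\varepsilon^{k-2}\Big(C-c'\int_0^{t_0}\frac{t^{k+1}\,dt}{(\varepsilon^2+t^2)^{k-2}}\Big).$$
Since $k\geq6$, the integral tends to infinity as $\varepsilon\to0$. The lemma follows by conformal invariance.
\end{proof}

\begin{Lemma}\label{two}
Theorem~\ref{strict} holds if $m=2$.
\end{Lemma}

\begin{proof}
Here $B_0=\frac{\pi}{\ell-2}$, $V_0=\frac{\pi}{\ell-1}$ and $A_0=\frac{4\pi}{(\ell-1)(\ell-2)}$, with $\ell-2=\frac n2$. Take $u=1$. Then $B(1)=V(1)$, and the Gauss--Bonnet theorem gives $0<A(1)=\chi(M)A_0\leq2A_0$. As $n\geq2$,
$$J(1)=A(1)^2\leq4A_0^2\leq\Big(1+\frac2n\Big)^nA_0^2=J_0.$$
Now apply Proposition~\ref{criterion}.
\end{proof}

\begin{Lemma}\label{three}
Theorem~\ref{strict} holds if $(m,n)=(3,2)$.
\end{Lemma}

\begin{proof}
Here $\ell=4$, $B_0=\pi^2/4$, $V_0=\pi^2/8$ and $A_0=4V_0$. For $\tau>0$ let $u_\tau=\tau+G^{-2}$, with $u_\tau(q)=\tau$. It is Lipschitz by \eqref{green}. The inequality $J(u_\tau)\leq J_0$ is equivalent to $R(\tau)\leq0$, where
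$$R(\tau)=A(u_\tau)-4B_0^{2/3}\,V(u_\tau)B(u_\tau)^{-2/3}.$$
Both terms can be integrated explicitly in $\tau$. For the first, integrate under the integral sign. For the second, note that $\frac{d}{d\tau}B(u_\tau)=-3V(u_\tau)$ and that $B(u_\tau)\to0$ as $\tau\to\infty$. For $\delta>0$ and $\varphi=u_\delta^{-1/2}$, we obtain
\begin{equation}\label{average}
\int_\delta^\infty R(\tau)\,d\tau
=\frac43\int_M\Big(|\nabla\varphi|^2+\frac{\s_g}{8}\varphi^2\Big)d\mu_g-4B_0^{2/3}B(u_\delta)^{1/3}.
\end{equation}

To bound the first term on the right, write $\varphi=F(G)$ with $F(t)=t(1+\delta t^2)^{-1/2}$, and put $\Phi(t)=\int_0^t(F')^2$. The Cauchy--Schwarz inequality gives $F(t)^2\leq t\,\Phi(t)$. Since $\s_g>0$, it follows that
$$|\nabla\varphi|^2+\frac{\s_g}{8}\varphi^2
\leq\Phi'(G)|\nabla G|^2+\frac{\s_g}{8}G\,\Phi(G)=\operatorname{div}\big(\Phi(G)\nabla G\big).$$
Integrate outside a ball shrinking to $q$. By \eqref{green}, the boundary term tends to $4\pi\Phi(\infty)$. Therefore
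\begin{equation}\label{energy}
\frac43\int_M\Big(|\nabla\varphi|^2+\frac{\s_g}{8}\varphi^2\Big)d\mu_g
\leq\frac{16\pi}{3}\int_0^\infty\frac{dt}{(1+\delta t^2)^3}=\pi^2\delta^{-1/2}.
\end{equation}

For the second term, use normal coordinates $x$ on a fixed small ball about $q$. There $d\mu_g=(1+O(|x|^2))\,dx$, and Lemma~\ref{lower} gives $u_\delta\leq(\delta+|x|^2)(1+C|x|^{3/2})$. Hence
$$u_\delta^{-3}\,d\mu_g\geq\frac{1-C_1|x|^{3/2}}{(\delta+|x|^2)^3}\,dx,$$
with $C_1$ independent of $\delta$. Enlarge $C_1$ so that the right side is negative outside the ball, and integrate it over all of $\re^3$. This gives $B(u_\delta)\geq B_0\delta^{-3/2}(1-C_2\delta^{3/4})$. For small $\delta$ we conclude that
\begin{equation}\label{volume}
4B_0^{2/3}B(u_\delta)^{1/3}\geq\pi^2\delta^{-1/2}-\pi^2C_2\,\delta^{1/4}.
\end{equation}

By \eqref{average}, \eqref{energy} and \eqref{volume},
$$\int_\delta^\infty R(\tau)\,d\tau\leq\pi^2C_2\,\delta^{1/4}\longrightarrow0\qquad\text{as }\delta\to0.$$
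So $R$ cannot be positive on all of $(0,\infty)$, and Proposition~\ref{criterion} applies to some $u_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Lemmas~\ref{high}, \ref{two} and \ref{three} cover all $m,n\geq2$.
\end{proof}

\begin{Remark}
When $g$ has unit volume and constant scalar curvature, \cite[Theorem 1.4]{AFP} also evaluates the second limit in Theorem~\ref{limit}. That step is a direct scaling argument, which we leave unchanged. For $f\in C_c^\infty(\re^n)$, minimizing over the dilates $f(tz)$ gives
$$\min_{t>0}Q_{\bar g}\big(f(t\,\cdot)\big)
=k\Big(\frac an\Big)^{n/k}\Big(\frac{\s_g}{m}\Big)^{m/k}\,
\frac{\|\nabla f\|_2^{2n/k}\|f\|_2^{2m/k}}{\|f\|_p^2}.$$
The infimum of the last quotient is, by definition, the reciprocal of the best Gagliardo--Nirenberg constant.
\end{Remark}

\end{document}
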